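\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{When Is Greedy Information Provision Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An advisor observes a Markov chain and commits to a disclosure policy, in order to make a myopic investor invest as often as possible. For renewal chains, Renault, Solan and Vieille showed that the greedy policy is optimal near the invariant measure, and eventually optimal elsewhere. We determine exactly when it is optimal, for any number of states. It is optimal on an explicit half-space of initial beliefs, whatever the patience of the advisor and the persistence of the state. Outside this half-space, a finite explicit test decides. We also answer their question on the time at which the advisor may switch to the greedy policy: this time has a deterministic bound, uniform in the initial belief and in the discount factor.
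\end{abstract}

\section{Introduction}

When the state of the world is persistent, what is disclosed today is still partly known tomorrow. An advisor who uses his information to steer today's decision thus weakens his influence on later ones. Renault, Solan and Vieille (2017), henceforth RSV, study this trade-off in a model in which an investor decides in each round whether to invest, and the advisor is paid per investment. They single out the \emph{greedy} strategy, which maximizes the current probability of investment and reveals nothing more.

RSV prove that this strategy is optimal with two states. With more states they consider renewal chains, in which the state is redrawn from a fixed distribution at random times. They show that the greedy strategy is then optimal on a polytope that contains the invariant measure, and that it can fail elsewhere. With three states, they give conditions under which it is optimal at all initial beliefs. Finally, they show that some optimal strategy becomes greedy after an almost surely finite time, and ask whether this time has a deterministic bound.

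We give a necessary and sufficient condition for the greedy strategy to be optimal, for every renewal chain, initial belief and discount factor. The strategy can fail in only one way: the advisor may gain by hiding some of his best news in the message that advises against investing. This never pays on an explicit half-space of beliefs, which is often the whole simplex. Elsewhere, a backward recursion along a single history tells whether it does. We then answer the question of RSV in the affirmative. Our bound is polynomial in the mean time between renewals. With three states we obtain a linear bound, and show that this order is exact. We do not determine the exact order with more states.

The model is a dynamic version of Kamenica and Gentzkow (2011), and is close to Ely (2017). Later work has taken other directions. Ashkenazi-Golan et al.\ (2023) solve two-state problems with more general payoffs. Lehrer and Shaiderman (2021) and Shaiderman (2025) study the value as the sender becomes patient. Arieli et al.\ (2024) give conditions for greedy disclosure to be optimal when the sender gradually learns a fixed binary state; like them, we work with unnormalized measures. Our use of supergradients as prices of states follows the duality approach to static persuasion of Dworczak and Kolotilin (2024). The linear upper bound of Section~\ref{sec:linear} is due to RSV.

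\section{Model and Main Results}

\subsection{Model}

The set of states $\Omega$ is finite. Investing in state $\omega$ yields $r(\omega)$ to the investor. To avoid trivialities we assume $\bar r:=\max r>0>\underline r:=\min r$. The state $(\omega_n)_{n\ge1}$ follows a \emph{renewal chain}: it is kept with probability $\lambda\in(0,1)$, and is otherwise redrawn from a distribution $m$ with full support. We denote the transition matrix by $M$ and the law of $\omega_1$ by $p_1$.

The advisor observes the states and commits to a rule for sending messages. The investor sees only the messages. His beliefs on $\omega_n$ before and after the message of round $n$ are $p_n$ and $q_n$. He invests if $q_n\in I:=\{q\in\Delta(\Omega):\ip qr\ge0\}$, and we set $J:=\Delta(\Omega)\setminus I$. The advisor maximizes $\E\sum_{n\geq 1}\delta^{n-1}1_I(q_n)$, where $\delta\in(0,1)$. The value of this problem is $V(p_1)$.

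A \emph{measure} is a vector $z\in\dR_+^\Omega$, with mass $|z|$. States are identified with unit vectors, and $V$ is extended to measures by homogeneity. We write
\[\phi(z):=zM=\lambda z+(1-\lambda)|z|m,\qquad \rho:=\delta\lambda,\qquad \kappa:=\delta(1-\lambda).\]
Thus $p_{n+1}=\phi(q_n)$, and $\delta Mv=\rho v+\kappa\ip mv$ for $v\in\dR^\Omega$. Under every strategy, $\E[p_n]=\bar p_n:=\phi^{n-1}(p_1)$.

\subsection{A Reformulation}

We use the following facts from RSV (Sections 2.2 and 2.3; we refer throughout to the arXiv version). At belief $p$, the advisor can induce any \emph{splitting}, that is, any law $\mu$ of posteriors with mean $p$. The function $V$ is concave and satisfies
\begin{equation}\label{DP}
V(p)=\max_\mu\ \E_\mu\big[1_I(q)+\delta V(\phi(q))\big].
\end{equation}
At $p\in I$ it is optimal to disclose nothing. At $p\in J$ some optimal splitting has at most one posterior in $I$ and one in $J$. In terms of measures,
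\begin{equation}\label{DP2}
V(z)=\max\big\{|x|+\delta V(\phi(x))+\delta V(\phi(y)):\ x,y\ge0,\ x+y=z,\ \ip xr\ge0\big\}.
\end{equation}

The \emph{greedy strategy} $\sigma_*$ splits $z$ as $x+y$, where $x$ attains
\[R(z):=\max\{|x|:\ 0\le x\le z,\ \ip xr\ge0\}.\]
If there are several maximizers, any one may be selected. We denote the payoff of $\sigma_*$ by $\gamma(z)$. On $I$ the greedy strategy is silent, which is optimal. Hence, when $m\in J$,
\begin{equation}\label{silent}
\text{$\sigma_*$ is optimal at $p\in I$ iff it is optimal at the first iterate $\phi^j(p)$ in $J$.}
\end{equation}

\subsection{Main Results}

Suppose that $m\in J$. Let $r_*<0$ be the largest number $t\in r(\Omega)$ such that $\sum_{r(\omega)\ge t}m(\omega)r(\omega)<0$. A state is \emph{bad} if its payoff is less than $r_*$. We set
\[\alpha_*:=\frac1{|r_*|},\qquad L(z):=\sum_{r(\omega)\ge r_*}z(\omega)r(\omega),\qquad H:=\{p\in\Delta(\Omega):L(p)\le0\}.\]
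Note that $L(m)<0$, so that $H$ is stable under $\phi$. If $m\in I$, we set $\alpha_*:=0$ and $H:=\Delta(\Omega)$, and no state is bad. In both cases, $h_\alpha:=(1+\alpha r)^+$ and $h:=h_{\alpha_*}$.

\begin{theorem}\label{th1}
If $p_1\in H$, then for every $n$ the greedy strategy maximizes the expected number of investments in the first $n$ rounds, and it is optimal for every $\delta$. If no state is bad, it is optimal for every $p_1$ and $\delta$.
\end{theorem}

No state is bad exactly when $\sum_{r(\omega)>\underline r}m(\omega)r(\omega)\ge0$. For $|\Omega|=3$ this is the hypothesis of the three-state theorem of RSV, which therefore holds for any number of states. The half-space $H$ contains the polytope found by RSV, and is in general larger.

By Theorem~\ref{th1} and (\ref{silent}), it remains to consider $m\in J$ and $p\in J\setminus H$. Let $p^1=p,p^2,\dots$ be the beliefs at the start of successive rounds under $\sigma_*$, along the history on which investment always takes place. Let $p^{T+1}$ be the first of them in $H$; we will see that $T$ is finite. For $n\le T$, let $-1/\alpha_n$ be the lowest payoff of a state in which $\sigma_*$ recommends investing at $p^n$. Define vectors $u_n\in\dR^\Omega$ by
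\begin{equation}\label{rec}
u_{T+1}:=\frac h{1-\rho},\qquad u_n:=b_nh_{\alpha_n}+\rho u_{n+1},\qquad b_n:=1+\kappa\ip m{u_{n+1}-u_{T+1}}.
\end{equation}

\begin{theorem}\label{th2}
The greedy strategy is optimal at $p\in J\setminus H$ if and only if
\begin{equation}\label{test}
u_n(\omega)\ge\frac{\rho}{1-\rho}\,h(\omega)\qquad\text{for all $n\le T$ and all $\omega\in\supp p^n$.}
\end{equation}
\end{theorem}

Up to a common constant, the left-hand side is the marginal value of state $\omega$ under $\sigma_*$. The right-hand side is its marginal value when it is hidden in the message that advises against investing.

Optimality at all initial beliefs reduces to one inequality. Let $A$ and $C$ be states with payoffs $\bar r$ and $\underline r$, and let $e$ be the point of the segment $[A,C]$ with $\ip er=0$.

\begin{corollary}\label{cor1}
Suppose that some state is bad. The following are equivalent:
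\begin{enumerate}
\item[(i)] $\sigma_*$ is optimal at every initial belief;
\item[(ii)] $\sigma_*$ is optimal at some point of the open segment between $e$ and $C$;
\item[(iii)] $\gamma(e)\ge\sum_{n\ge1}\delta^n\ip{\phi^n(e)}h$.
\end{enumerate}
They hold in particular if $\displaystyle\delta\lambda\le\frac{1+\bar r/|\underline r|}{1+\bar r/|r_*|}$.
\end{corollary}

The counterexample of RSV lies on the segment in (ii). The next result shows that $H$ cannot be enlarged in Theorem~\ref{th1}.

\begin{corollary}\label{cor2}
Fix $r$ and $m$, and suppose that some state is bad. For every $\ep>0$ there is $\lambda_0<1$ such that, whenever $\delta,\lambda\ge\lambda_0$, the greedy strategy is suboptimal at every $p$ with $L(p)\ge\ep$.
\end{corollary}

We now turn to the question raised by RSV. By Theorem~\ref{th1} we may assume $m\in J$.

\begin{theorem}\label{th3}
There is an integer $N$, which depends only on $r$, $m$ and $\lambda$, with the following property. For every $p_1$, every $\delta$ and every optimal strategy, almost surely $p_n\in H$ and the advisor maximizes his current payoff in every round $n\ge N$. In particular, some optimal strategy coincides with $\sigma_*$ from round $N$ on.
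\end{theorem}

An explicit $N$ is given in (\ref{N}). For fixed $r$ and $m$ it is $O\big((1-\lambda)^{-4}\log\frac2{1-\lambda}\big)$. Some dependence on $\lambda$ is unavoidable. We set $K:=\bar r/|L(m)|$.

\begin{theorem}\label{th4}
Fix $r$ and $m$, and suppose that some state is bad.
\begin{enumerate}
\item[(a)] For each $p_1\notin H$ there is $c_1>0$ such that, for all $\delta$ and $\lambda$ close enough to $1$, no optimal strategy is greedy from a round $n\le c_1/(1-\lambda)$ on.
\item[(b)] If $|\Omega|=3$, then for all $p_1$, $\delta$ and $\lambda$, some optimal strategy is greedy in every round $n>2+K/(1-\lambda)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:counter} shows that Theorem~\ref{th3} does not extend to all irreducible chains.

\section{Preparations}

\subsection{Multipliers and the greedy strategy}

If $z=x+y$ with $x,y\geq0$ and $\ip xr\ge0$, then $|x|\le\ip x{1+\alpha r}\le\ip z{h_\alpha}$ for all $\alpha\ge0$. The equality $|x|=\ip z{h_\alpha}$ holds if and only if
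\begin{equation}\label{CS}
\alpha\ip xr=0,\qquad 1+\alpha r\ge0\text{ on }\supp x,\qquad 1+\alpha r\le0\text{ on }\supp y.
\end{equation}
By linear programming duality, $R(z)=\min_{\alpha\ge0}\ip z{h_\alpha}$. We call the minimizers the \emph{multipliers} of $z$. Thus (\ref{CS}) holds exactly when $x+y$ is a greedy splitting and $\alpha$ is a multiplier of $z$.

The map $\alpha\mapsto\ip z{h_\alpha}$ is convex and piecewise affine, with right and left derivatives
\[D^+_\alpha(z)=\sum_{1+\alpha r(\omega)>0}z(\omega)r(\omega),\qquad D^-_\alpha(z)=\sum_{1+\alpha r(\omega)\ge0}z(\omega)r(\omega).\]
The multipliers of $z$ form an interval, and $\alpha>0$ is one of them if and only if $D^+_\alpha(z)\ge0\ge D^-_\alpha(z)$. When $m\in J$ we have $L=D^-_{\alpha_*}$. It follows that $\alpha_*$ is the smallest multiplier of $m$, and that $p\in H$ if and only if $p$ has a multiplier $\alpha\ge\alpha_*$.

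Let $\calO$ be the set of measures for which $\alpha_*$ is a multiplier. It is a convex cone that contains $m$, and so it is stable under $\phi$.

\begin{lemma}\label{lem:dyn}
Let $\alpha$ be a multiplier of $z$, and let $z=x+y$ be the greedy splitting.
\begin{enumerate}
\item[(a)] If $\alpha\ge\alpha_*$, then $x\in\calO$, and $\phi(y)$ has a multiplier in $[\alpha_*,\alpha]$.
\item[(b)] If $\alpha\le\alpha_*$, then $h=0$ on $\supp y$, $y\in\calO$, and $\phi(x)$ has a multiplier in $[\alpha,\alpha_*]$. If moreover $x\ne0$, all multipliers of $\phi(x)$ are at least $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{CS}), the convex map $\beta\mapsto\ip x{h_\beta}$ attains its minimum $|x|$ at $0$ and at $\alpha$. It is therefore constant on $[0,\alpha]$ and nondecreasing afterwards. The map $\beta\mapsto\ip y{h_\beta}$ is nonincreasing and vanishes on $[\alpha,\infty)$. The map $\beta\mapsto\ip m{h_\beta}$ is strictly decreasing on $[0,\alpha_*]$ and nondecreasing afterwards. All claims follow by adding these maps with nonnegative weights.
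\end{proof}

\subsection{A linear upper bound}\label{sec:linear}

Set $v^*:=\sum_{n\ge0}\delta^nM^nh$ and $W(z):=\ip z{v^*}-V(z)$. Then
\[v^*=h+\delta Mv^*,\qquad v^*=\underline v+\frac h{1-\rho},\qquad\text{where }\underline v:=\frac{\kappa\ip mh}{(1-\delta)(1-\rho)}.\]
When $m\in J$, let $-1/\alpha'$ be the highest payoff of a bad state, with $\alpha':=0$ if there is none. We put $c:=\alpha_*-\alpha'>0$ and $\bar h:=\max h$.

\begin{lemma}\label{lem:lin}
One has $W\ge0$, and $\gamma(z)=V(z)=\ip z{v^*}$ for $z\in\calO$. If $m\in J$, then
$W(p_1)\ge c\sum_{n\geq1}\delta^{n-1}L(\bar p_n)^+$.
\end{lemma}

\begin{proof}
Under any strategy, the probability of investment in round $n$ is at most $R(\bar p_n)\le\ip{\bar p_n}h$. Hence $W(p_1)\ge\sum_n\delta^{n-1}\big(\ip{\bar p_n}h-R(\bar p_n)\big)\ge0$. The last claim follows, since $\ip zh-R(z)\ge\ip z{h-h_{\alpha'}}=cL(z)$. By Lemma~\ref{lem:dyn}, beliefs that start in $\calO$ stay in $\calO$ under $\sigma_*$. There the stage payoff is $\ip{p_n}h$, whose expectation is $\ip{\bar p_n}h$.
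\end{proof}

We say that $z'$ \emph{dominates} $z$ if it is obtained from $z$ by moving mass to states with weakly higher payoffs.

\begin{lemma}\label{lem:mon}
If $z'$ dominates $z$, then $V(z')\ge V(z)$.
\end{lemma}

\begin{proof}
A feasible decomposition $z=x+y$ in (\ref{DP2}) induces a feasible decomposition $z'=x'+y'$ in which $x'$ dominates $x$ and $y'$ dominates $y$. The map $\phi$ preserves domination. The contraction defined by the right-hand side of (\ref{DP2}) therefore preserves monotonicity, and its fixed point is monotone.
\end{proof}

\section{The half-space $H$: proof of Theorem \ref{th1}}

Let $p=p_1\in H$, and fix a strategy. Let $y_n(\omega)$ be the probability that $\omega_n=\omega$ and that no investment takes place in rounds $1,\dots,n$. Let $x_n(\omega)$ be the probability that $\omega_n=\omega$ and that the first investment takes place in round $n$. Then $\ip{x_n}r\ge0$, $x_1+y_1=p$ and $x_{n+1}+y_{n+1}=\phi(y_n)$. Define
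\[s_1:=0,\qquad s_{n+1}:=\lambda s_n+(1-\lambda)|y_n|,\qquad X_n:=\sum_{j\le n}\lambda^{n-j}x_j .\]
By induction,
\begin{equation}\label{Z}
X_n+y_n=Z_n:=\lambda^{n-1}p+s_nm .
\end{equation}
The past thus enters $Z_n$ only through the number $s_n$. We mark with a star the quantities attached to $\sigma_*$, and set $\Delta_n:=s_n-s_n^*$.

By Lemma~\ref{lem:dyn}(a), there are numbers $\alpha_1\ge\alpha_2\ge\dots\ge\alpha_*$ such that $\alpha_n$ is a multiplier of $x_n^*+y_n^*$. We choose $\alpha_n=\alpha_*$ if this measure is zero. Since the sequence is nonincreasing, the pair $(X_n^*,y_n^*)$ satisfies (\ref{CS}) with $\alpha=\alpha_n$.

\medskip
\underline{Step 1}. $\Delta_n\ge0$ for every $n$.

Put $k_n:=1-h_{\alpha_n}$. By (\ref{Z}) we have $|y_n|\ge\ip{Z_n}{k_n}$, with equality under $\sigma_*$. Hence $|y_n|-|y_n^*|\ge\Delta_n\ip m{k_n}$, and
\[\Delta_{n+1}\ge\big(\lambda+(1-\lambda)\ip m{k_n}\big)\Delta_n .\]
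As $\Delta_1=0$, it suffices to check that the factor is nonnegative for $n\ge2$. If $y^*_{n-1}\ne0$, this follows from
\[0\le|y_n^*|=\ip{\phi(y_{n-1}^*)}{k_n}\le|y^*_{n-1}|\big(\lambda+(1-\lambda)\ip m{k_n}\big).\]
If $y^*_{n-1}=0$, then $\ip m{k_n}=1-R(m)\ge0$.

\medskip
\underline{Step 2}. Comparison of the payoffs.

Let $\pi_n$ be the probability of investment in round $n$. The expectation of $r(\omega_n)$ on this event is nonnegative, and the event is disjoint from the one that defines $y_n$. Therefore $\pi_n\le\ip{\bar p_n-y_n}h$. Equality holds under $\sigma_*$, because by Lemma~\ref{lem:dyn} the belief stays in $\calO$ from the first investment on. Thus $\pi_n^*-\pi_n\ge\ip{y_n-y_n^*}h$.

Set $\tau_n:=1-\alpha_*/\alpha_n$ if $\alpha_*>0$, and $\tau_n:=1$ if $\alpha_*=0$. This sequence is nonnegative and nonincreasing. Since $y_n\le Z_n$,
\[\ip{y_n}h\ge\tau_n|y_n|-\ip{Z_n}{(\tau_n-h)^+}.\]
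Equality holds under $\sigma_*$, because $h\le\tau_n$ on $\supp y_n^*$ and $h\ge\tau_n$ on $\supp X_n^*$. Using Step 1 and $(\tau_n-h)^+\le\tau_n$, we obtain
\[\pi_n^*-\pi_n\ge\tau_n\big(|y_n|-|y_n^*|-\Delta_n\big)=\frac{\tau_n(\Delta_{n+1}-\Delta_n)}{1-\lambda}.\]
For any nonincreasing summable weights $w_n\ge0$, summation by parts gives
\begin{equation}\label{abel}
\sum_nw_n(\pi_n^*-\pi_n)\ge\frac1{1-\lambda}\sum_n(w_n\tau_n-w_{n+1}\tau_{n+1})\Delta_{n+1}\ge0 .
\end{equation}
This proves the first assertion of the theorem. If no state is bad, then either $H=\Delta(\Omega)$, or $m\in J\subset H$ and (\ref{silent}) applies. This proves the second one.

\medskip
We record a consequence for later use.

\begin{lemma}\label{lem:inv}
If $\mu$ is an optimal splitting at $p\in H$, then $\mu(I)=R(p)$ and $\mu(H)=1$.
\end{lemma}

\begin{proof}
Consider an optimal strategy that starts with $\mu$. If $\tau_1>0$, then (\ref{abel}) with $w_n=\delta^{n-1}$ forces $\Delta_2=0$, that is, $\mu(I)=R(p)$. If $\tau_1=0$, then $p\in\calO$, and $V(p)=\ip p{v^*}$ forces $\mu(I)=\ip ph=R(p)$. In both cases,
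\[R(p)=\mu(I)\le\E_\mu[R(q)]\le\E_\mu\ip q{h_{\alpha_1}}=R(p).\]
Hence $\alpha_1\ge\alpha_*$ is a multiplier of $\mu$-almost every $q$.
\end{proof}

\section{Outside $H$: proof of Theorem \ref{th2} and its corollaries}

Fix $p\in J\setminus H$. For $n\le T$, let $q^n$ be the greedy posterior in $I$ at $p^n$. By induction, $p^n\in J$ and $\ip{q^n}r=0$. By (\ref{CS}), $\alpha_n$ is the largest multiplier of $p^n$, so $\alpha_n<\alpha_*$. In particular, $\sigma_*$ recommends investing in all states that are not bad. For $n\ge2$ we have $R(p^n)\ge\lambda$, because $\lambda q^{n-1}\le p^n$. Therefore
\[0<L(q^n)=\frac{L(p^n)}{R(p^n)}\le L(q^{n-1})-(1-\lambda)|L(m)|,\]
and $T\le1+K/(1-\lambda)$.

For $n>T$ we set $\alpha_n:=\alpha_*$, $u_n:=u_{T+1}$ and $b_n:=1$. By Lemma~\ref{lem:dyn}(b), the sequence $(\alpha_n)$ is nondecreasing, and $\alpha_n$ is a multiplier of $p^n$ for every $n$. Since $\ip m{h_{\alpha_n}}\ge\ip mh$, backward induction gives $\ip m{u_n}\ge\ip m{u_{T+1}}$ and $b_n\ge1$. We set $v_n:=\underline v+u_n$. Then $v_n=v^*$ for $n>T$, and (\ref{rec}) becomes
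\begin{equation}\label{rec2}
v_n=1+b_n(h_{\alpha_n}-1)+\delta Mv_{n+1}.
\end{equation}
Condition (\ref{test}) says that the vector
\[g_n:=v_n-\delta Mv^*=u_n-\frac{\rho h}{1-\rho}\]
is nonnegative on $\supp p^n$. Note that $g_n$ is nonnegative on $\{r\le r_*\}$, and is an affine function of $r$ on $\{r\ge r_*\}$. So if $g_n$ is negative at some state, it is negative at all states with a higher payoff.

\subsection{Sufficiency}

Consider any initial measure $z$ and any strategy $\sigma$. In this section, $x_n$ is the measure of $\omega_n$ on the event that investment takes place in all rounds $1,\dots,n$, and $y_n$ is its measure on the event that $n$ is the first round without investment. Then $z_n:=x_n+y_n$ satisfies $z_1=z$ and $z_{n+1}=\phi(x_n)$. By Lemma~\ref{lem:lin}, the payoff $\gamma_\sigma(z)$ is at most $\sum_n\delta^{n-1}(|x_n|+\ip{y_n}{\delta Mv^*})$. We write $\ip z{v_1}$ as the telescopic sum of the terms $\delta^{n-1}(\ip{z_n}{v_n}-\delta\ip{z_{n+1}}{v_{n+1}})$ and use (\ref{rec2}). This gives
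\begin{equation}\label{gap}
\ip z{v_1}-\gamma_\sigma(z)\ge\sum_n\delta^{n-1}\big(b_n\ip{x_n}{h_{\alpha_n}-1}+\ip{y_n}{g_n}\big).
\end{equation}
Here $\ip{x_n}{h_{\alpha_n}-1}\ge\alpha_n\ip{x_n}r\ge0$.

\begin{lemma}\label{lem:greedy}
If $z$ has a multiplier $\alpha\le\alpha_*$, then $\gamma(z)\le\ip z{v_n}$ for every $n$. If moreover, under $\sigma_*$, $\alpha_n$ is a multiplier of $z_n$ for every $n\le T+1$, then $\gamma(z)=\ip z{v_1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dyn}(b), under $\sigma_*$ we have $y_n\in\calO$ and $h=0$ on $\supp y_n$, for all $n$. Hence (\ref{gap}) is an equality, and $\ip{y_n}{g_n}=\ip{y_n}{u_n}\ge0$. So $\gamma(z)\le\ip z{v_1}$, and the same argument applies to each tail of the sequence $(v_n)$.

Under the additional assumption, $\alpha_n$ is a multiplier of $z_n$ for all $n$, since $\calO$ is stable. By (\ref{CS}), $\ip{x_n}{h_{\alpha_n}-1}=0$. Also $\ip{y_n}{u_n}=0$, since $u_n$ is a combination of vectors $h_\alpha$ with $\alpha\ge\alpha_n$.
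\end{proof}

In particular, $\gamma(p)=\ip p{v_1}$. Assume (\ref{test}), and take $z=p$ in (\ref{gap}). We have $g_1\ge0$ on $\supp p$. For $2\le n\le T$ the belief $p^n$ has full support, so $g_n\ge0$. For $n>T$ we have $g_n=h\geq 0$. Hence $\gamma_\sigma(p)\le\ip p{v_1}=\gamma(p)$ for every $\sigma$.

\subsection{Necessity}

Suppose that (\ref{test}) fails for some $n$. The belief $p^n$ is reached with positive probability under $\sigma_*$, and its vectors are $u_n,u_{n+1},\dots$. We may thus assume that $n=1$. Let $a$ be a state with the highest payoff in $\supp p$. Then $r(a)>0$ and $g_1(a)<0$. Let $p=x+y$ be the greedy splitting. We show that the advisor gains by moving a small mass $\ep$ of state $a$ from $x$ to $y$.

\begin{lemma}\label{lem:pert}
For all small $\ep>0$, one has $\gamma(x-\ep a)=\ip{x-\ep a}{v_1}$.
\end{lemma}

\begin{proof}
Let $(z_n)$ and $(z'_n)$ be the sequences generated by $\sigma_*$ from $z_1=x$ and from $z_1'=x-\ep a$. For $n\ge2$, $z_n$ is proportional to $p^n$. For $n\le T$, $\alpha_n$ is the largest multiplier of $z_n$, so that $D^+_{\alpha_n}(z_n)>0$. By Lemma~\ref{lem:greedy}, it suffices to show that $\alpha_n$ is a multiplier of $z_n'$ for $n\le T+1$ and $\ep$ small. We argue by induction.

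For $n=1$, we have $D^+_{\alpha_1}(z_1')>0$ and $D^-_{\alpha_1}(z_1')=-\ep r(a)<0$. Let $n\ge2$, and assume the claim for all $j<n$. By (\ref{CS}), for $j<n$ and $\alpha\ge\alpha_j$,
\begin{equation}\label{lin}
\ip{z'_{j+1}}{h_\alpha}=\lambda\ip{z_j'}{h_\alpha}+(1-\lambda)\ip{z'_j}{h_{\alpha_j}}\ip m{h_\alpha},
\end{equation}
and the same identity holds for $(z_j)$. Thus $D^+_{\alpha_n}(z_n')$ is affine in $\ep$. If $n\le T$, it is positive for small $\ep$. If $n=T+1$, it is nonnegative by Lemma~\ref{lem:dyn}(b).

It remains to show that $\Lambda(z'_n)\le0$, where $\Lambda:=D^-_{\alpha_n}$. If $\alpha_n=\alpha_{n-1}$, this follows from Lemma~\ref{lem:dyn}(b). Assume $\alpha_n>\alpha_{n-1}$. Then $\Lambda(x)\ge D^+_{\alpha_1}(x)>0$. Put $t:=1-\ep r(a)/\Lambda(x)$, so that $t>0$ for small $\ep$, and $\Lambda(z_1')=t\Lambda(z_1)$.

For $\omega\in\supp x$ and $\alpha\ge0$ we have $h_\alpha(a)r(\omega)\le r(a)h_\alpha(\omega)$, because $r(\omega)\le r(a)$. Summing, we get $h_\alpha(a)\Lambda(x)\le r(a)\ip x{h_\alpha}$, that is, $\ip{z_1'}{h_\alpha}\ge t\ip{z_1}{h_\alpha}$. By (\ref{lin}), $\ip{z_j'}{h_\alpha}\ge t\ip{z_j}{h_\alpha}$ for all $j<n$ and $\alpha\ge\alpha_j$. The left derivative of (\ref{lin}) at $\alpha_n$ is
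\[\Lambda(z'_{j+1})=\lambda\Lambda(z_j')+(1-\lambda)\ip{z_j'}{h_{\alpha_j}}\Lambda(m),\]
where $\Lambda(m)<0$. By induction on $j$, $\Lambda(z_n')\le t\Lambda(z_n)\le0$.
\end{proof}

The measure $y$ is nonzero and is carried by bad states. Hence $D^+_{\alpha_*}(\phi(y+\ep a))\ge0$, and $L(\phi(y+\ep a))<0$ for small $\ep$. This means that $\phi(y+\ep a)\in\calO$. By concavity of $V$, and since $g_1=0$ on $\supp y$,
\begin{align*}
V(p)&\ge\gamma(x-\ep a)+\delta V(\phi(y+\ep a))\\
&=\ip{x-\ep a}{v_1}+\ip{y+\ep a}{\delta Mv^*}=\gamma(p)-\ep g_1(a)>\gamma(p).
\end{align*}
This completes the proof of Theorem~\ref{th2}.

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Condition (iii) reads $\gamma(e)\ge\ip e{\delta Mv^*}$. For every $p\in J\setminus H$ we have $\alpha_n\ge1/|\underline r|$, so that $u_n(C)=g_n(C)=0$.

Plainly (i) implies (ii). A point $p$ as in (ii) lies in $J\setminus H$, and $\sigma_*$ splits it between $e$ and $C$. Since $\gamma(p)=\ip p{v_1}$ and $\gamma(C)=\underline v=v_1(C)$, we get $\gamma(e)=\ip e{v_1}$. Then (\ref{test}) for $n=1$ yields (iii).

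Assume (iii), and let $p\in J\setminus H$. By Lemma~\ref{lem:greedy}, $\ip e{v_n}\ge\gamma(e)\ge\ip e{\delta Mv^*}$. Hence $g_n(A)\ge0$, so $g_n\ge0$ everywhere and (\ref{test}) holds. With Theorem~\ref{th1} and (\ref{silent}), this gives (i).

Finally, $b_j\ge1$ implies $u_n(A)\ge(1+\bar r/|\underline r|)/(1-\rho)$. The stated bound on $\delta\lambda$ therefore gives $g_n(A)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let first $p\in J$ with $L(p)\ge\ep$. If $\sigma_*$ is optimal at $p$, then (\ref{test}) gives $V(p)=\ip p{v_1}\ge\ip p{v^*-h}$, so $W(p)\le\bar h$. But by Lemma~\ref{lem:lin},
\[W(p)\ge c\sum_{n\ge0}\delta^n\big(\lambda^n\ep-(1-\lambda^n)|L(m)|\big)^+,\]
and the right-hand side tends to infinity as $\delta,\lambda\to1$.

Let now $p\in I$ with $L(p)\ge\ep$, and let $p'=\phi^j(p)$ be its first iterate in $J$. Put $t_0:=\ep/(2\ep+2|L(m)|)$. If $1-\lambda^j\le t_0$, then $L(p')\ge\ep/2$. Otherwise $p'\geq t_0m$, and since $\phi^{j-1}(p)\in I$,
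\[L(p')=\ip{p'}r+\sum_{\omega\text{ bad}}p'(\omega)|r(\omega)|\ge(1-\lambda)\ip mr+t_0\sum_{\omega\text{ bad}}m(\omega)|r(\omega)|.\]
For $\lambda$ close to $1$, $L(p')$ is thus bounded away from zero, uniformly in $p$. The first case and (\ref{silent}) conclude the proof.
\end{proof}

\section{A deterministic bound: proof of Theorem \ref{th3}}

We assume $m\in J$. To each history we attach a supergradient of $V$ at the current belief. We show that its value at $m$ never increases, and that it falls at a controlled rate as long as the belief is outside $H$. Set
\[\theta:=\frac{\ip mr}{\underline r}\in(0,1),\qquad N_I:=\Big\lceil\frac{2K}{1-\lambda}\Big\rceil,\qquad N_J:=\Big\lceil\frac{\bar h}{\theta^2(1-\lambda)^3}\Big\rceil .\]
Let $\ell$ be the least positive integer such that $2^\ell(1-\lambda)c|L(m)|>\bar h$. We prove the theorem with
\begin{equation}\label{N}
N:=2+\ell N_IN_J .
\end{equation}

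\subsection{Prices}

Let $\calD$ be the set of vectors $v\in\dR^\Omega$ such that $G(v,z):=\ip zv-V(z)\ge0$ for all measures $z$. Such vectors are nonnegative. We say that $v\in\calD$ \emph{supports} $z$ if $G(v,z)=0$, and we set $\eta(v):=G(v,m)$. By concavity, every belief with full support is supported by some $v\in\calD$.

\begin{lemma}\label{lem:succ}
For every $v\in\calD$ there are $v^I,v^J\in\calD$ and $\beta\ge0$ such that
\[v\ge\delta Mv^J\qquad\text{and}\qquad v\ge1+\beta r+\delta Mv^I .\]
\end{lemma}

\begin{proof}
Since $\phi(q)\ge(1-\lambda)m$, the vectors that support beliefs of the form $\phi(q)$ lie in a compact convex set $\calD_0\subset\calD$. Thus $V(\phi(q))=\min_{v'\in\calD_0}\ip q{Mv'}$. By (\ref{DP}),
\[\max_{v'\in\calD_0}\ip q{v-\delta Mv'}\ge V(q)-\delta V(\phi(q))\ge1_I(q).\]
The minimax theorem on $\Delta(\Omega)\times\calD_0$ provides $v^J$. On $I\times\calD_0$ it provides $v^I$ such that $\ip q{v-1-\delta Mv^I}\ge0$ for all $q\in I$. Farkas' lemma then gives $\beta$.
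\end{proof}

We fix one such choice for each $v$. It is important that $v^I$ and $v^J$ depend on $v$ only, and not on a belief.

A pair $(v,q)\in\calD\times\Delta(\Omega)$ is \emph{tight} if $\ip qv=1_I(q)+\delta V(\phi(q))$. Its \emph{successor} $v^+$ is $v^I$ if $q\in I$, and $v^J$ otherwise. For any pair, we have
\begin{gather*}
\ip qv\ge V(q)\ge1_I(q)+\delta V(\phi(q)),\\
\ip qv\ge1_I(q)+\delta\ip{\phi(q)}{v^+}\ge1_I(q)+\delta V(\phi(q)).
\end{gather*}
Two facts follow. First, if $v$ supports $p$ and $\mu$ is an optimal splitting at $p$, then $(v,q)$ is tight for $\mu$-almost every $q$. Second, if $(v,q)$ is tight, then $v$ supports $q$ and $v^+$ supports $\phi(q)$. In that case, expanding $\ip{\phi(q)}{v-v^+}$ gives
\begin{equation}\label{dec}
(1-\lambda)\big(\eta(v)-\eta(v^+)\big)=\lambda G(v^+,q)+G(v,\phi(q))\ge0 .
\end{equation}

\begin{lemma}\label{lem:eta}
Let $v\in\calD$ and $q\in\Delta(\Omega)$.
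\begin{enumerate}
\item[(a)] If $v$ supports $q\notin H$, then $W(q)\le K\eta(v)$ and $\eta(v)\ge c|L(m)|$.
\item[(b)] If $v$ supports $\phi(q)$, then $(1-\lambda)\eta(v)\le\lambda W(q)-W(\phi(q))\le\ip qh$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t:=L(q)/|L(m)|\in(0,K]$ and $z:=q+tm$. Then $D^+_{\alpha_*}(z)\ge L(z)=0$, so $z\in\calO$ and $\ip z{v^*}=V(z)\le\ip zv$. This reads $W(q)\le t\eta(v)$. By Lemma~\ref{lem:lin}, $W(q)\ge cL(q)$. Both claims follow.

(b) We have $V(\phi(q))=\ip{\phi(q)}v\ge\lambda V(q)+(1-\lambda)(V(m)+\eta(v))$, which is the first inequality. Since $V(q)\ge\delta V(\phi(q))$, we also have $W(q)\le\ip qh+\delta W(\phi(q))$. This implies the second one.
\end{proof}

\subsection{Rounds with investment}

\begin{lemma}\label{lem:I}
Let $(v_0,q_0)$ be tight, with $q_0\in I\setminus H$, and let $v_{j+1}:=v_j^I$. Then $\eta(v_{N_I})\le\eta(v_0)/2$.
\end{lemma}

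\begin{proof}
We construct beliefs $q_j\in I$ such that $(v_j,q_j)$ is tight. Given $q_j$, take an optimal splitting at $\phi(q_j)$ with at most one posterior in $I$ and one in $J$. Let $\pi$ be the probability of the posterior in $I$.

We claim that $\pi\ge\lambda$. Put $f:=v_{j+1}-\delta Mv_{j+1}$. Since $v_{j+1}$ supports $\phi(q_j)$, we have $\ip{q_j}f\ge V(q_j)-\delta V(\phi(q_j))\ge1$. Also $\ip mf=(1-\delta)\ip m{v_{j+1}}\ge0$. Each posterior $q$ is tight with $v_{j+1}$, so $\ip qf\le1_I(q)$. Hence $\pi\ge\ip{\phi(q_j)}f\ge\lambda$.

Let $q_{j+1}$ be the posterior in $I$. The function $W$ is nonnegative, and it is affine on the convex hull of the posteriors, since $v_{j+1}$ supports them. So $W(\phi(q_j))\ge\lambda W(q_{j+1})$, and Lemma~\ref{lem:eta}(b) gives
\[W(q_{j+1})\le W(q_j)-(1-\lambda)\eta(v_{j+1}).\]
By (\ref{dec}), $\eta(v_j)$ is nonincreasing. Summing over $j<N_I$, we get $N_I(1-\lambda)\eta(v_{N_I})\le W(q_0)\le K\eta(v_0)$.
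\end{proof}

\subsection{Rounds without investment}

\begin{lemma}\label{lem:J}
Let $(v,q)$ be tight, with $q\in J\setminus H$. Then $\eta(v)\ge(1+1/N_J)\,\eta(v^J)$.
\end{lemma}

\begin{proof}
Let $v_0:=v$ and $v_{j+1}:=v_j^J$. Let $y_0:=q$, and let $\phi(y_j)=x_{j+1}+y_{j+1}$ be an optimal splitting, where $x_{j+1}$ corresponds to the posterior in $I$, if any, and $y_{j+1}$ to the posterior in $J$. Since $m\in J$, we have $\ip{\phi(y_j)}r<0$ and $y_{j+1}\ne0$ for all $j$. Each pair $(v_j,y_j/|y_j|)$ is tight. We set $d_j:=\eta(v_j)-\eta(v_{j+1})\ge0$, and we bound $\sum_j\rho^jd_j$ from above and from below.

\medskip
\underline{Step 1}. $d_0\ge\delta^j|y_j|d_j$ for every $j$.

We have $V(y_j)=\delta V(\phi(y_j))$ and $V(\phi(y_j))=V(x_{j+1})+V(y_{j+1})$. Hence, for \emph{every} $u\in\calD$,
\[G(u,y_j)\ge\delta G(u^J,\phi(y_j))\qquad\text{and}\qquad G(u,\phi(y_j))\ge G(u,y_{j+1}).\]
Applying these two inequalities in either order, we find
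\[G(v_{j+1},y_j)\ge\delta G(v_{j+2},y_{j+1}),\qquad G(v_j,\phi(y_j))\ge\delta G(v_{j+1},\phi(y_{j+1})).\]
By (\ref{dec}), $(1-\lambda)|y_j|d_j=\lambda G(v_{j+1},y_j)+G(v_j,\phi(y_j))$. Therefore $|y_j|d_j\ge\delta|y_{j+1}|d_{j+1}$.

\medskip
\underline{Step 2}. $\sum_j\rho^jd_j\le d_0/(\theta(1-\lambda))^2$.

Let $t_j:=\ip{y_j}r/\underline r\in(0,|y_j|]$. Since $\ip{x_{j+1}}r\ge0$, we have $t_{j+1}\ge\lambda t_j+(1-\lambda)\theta|y_j|$. Thus $t_1\ge(1-\lambda)\theta$ and $t_{j+1}\ge\tilde\lambda t_j$, where $\tilde\lambda:=\lambda+(1-\lambda)\theta<1$. It follows that $|y_j|\ge(1-\lambda)\theta\tilde\lambda^j$ for all $j\ge0$. By Step 1,
\[\sum_j\rho^jd_j\le d_0\sum_j\frac{\lambda^j}{|y_j|}\le\frac{d_0}{(1-\lambda)\theta}\cdot\frac{\tilde\lambda}{\tilde\lambda-\lambda}\le\frac{d_0}{(\theta(1-\lambda))^2}.\]

\underline{Step 3}. $\sum_j\rho^jd_j\ge s$, where $s$ is the probability under $q$ that the state is not bad.

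Iterating $v_j\ge\rho v_{j+1}+\kappa\ip m{v_{j+1}}$ shows that each coordinate of $v$ is at least $w:=\kappa\sum_{j\ge0}\rho^j\ip m{v_{j+1}}$. Moreover, $V(q)=\delta V(\phi(q))\le\delta\ip{\phi(q)}v=\rho V(q)+\kappa\ip mv$. Since $\kappa\le1-\rho$, we get
\[V(q)-w\le\kappa\sum_j\rho^j\ip m{v_0-v_{j+1}}=\frac\kappa{1-\rho}\sum_j\rho^jd_j\le\sum_j\rho^jd_j .\]
As $L(q)>0>\ip qr$, we have $0<s<1$. Let $q'$ be $q$ conditioned on the state not being bad. Then $q'\in I$, and $q'$ dominates $q$. By Lemma~\ref{lem:mon}, $V(q')\ge1+\delta V(\phi(q))=1+V(q)$. Therefore
\[V(q)=\ip qv\ge s\,(1+V(q))+(1-s)w,\]
which implies $V(q)-w\ge s$.

\medskip
Finally, Lemma~\ref{lem:eta}(b) gives $(1-\lambda)\eta(v_1)\le\ip qh\le\bar hs$. With Steps 2 and 3, we obtain $d_0\ge\theta^2(1-\lambda)^3\eta(v_1)/\bar h\ge\eta(v_1)/N_J$.
\end{proof}

\subsection{Conclusion}

Fix an optimal strategy. Almost surely, it uses an optimal splitting in every round. Hence, almost surely, $(v,q_n)$ is tight for every $n$ and every $v$ that supports $p_n$. (It suffices to check this on a countable dense set of such $v$.) By Lemma~\ref{lem:inv}, beliefs almost surely stay in $H$ once they have entered it.

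Consider a history with these properties, and suppose that $p_N\notin H$. Then $q_2,\dots,q_{N-1}\notin H$. Choose $v_2$ that supports $p_2$, and let $v_{n+1}$ be the successor of $(v_n,q_n)$. Each $v_n$ supports $p_n$. The sequence $\eta(v_n)$ is nonincreasing by (\ref{dec}), and $\eta(v_2)\le\bar h/(1-\lambda)$ by Lemma~\ref{lem:eta}(b).

Divide the rounds $2,\dots,N-1$ into $\ell$ blocks of length $N_IN_J$. Each block contains either $N_I$ consecutive rounds with investment, or at least $N_J$ rounds without investment. By Lemma~\ref{lem:I} in the first case, and by Lemma~\ref{lem:J} in the second, $\eta$ is at least halved over the block. Thus
\[\eta(v_N)\le2^{-\ell}\,\frac{\bar h}{1-\lambda}<c|L(m)|,\]
which contradicts Lemma~\ref{lem:eta}(a). So $p_N\in H$ almost surely, and Theorem~\ref{th3} follows from Lemma~\ref{lem:inv} and Theorem~\ref{th1}.

\section{The order of the bound: proof of Theorem \ref{th4}}

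\subsection{The lower bound}

Apply Corollary~\ref{cor2} with $\ep:=L(p_1)/2$, and let $\delta,\lambda\ge\lambda_0$. If an optimal strategy is greedy from round $n$ on, then $\sigma_*$ is almost surely optimal at $p_n$. Hence $L(\bar p_n)=\E[L(p_n)]<\ep$. On the other hand,
\[L(\bar p_n)\ge L(p_1)-(n-1)(1-\lambda)\big(L(p_1)+|L(m)|\big).\]
This proves (a), with $c_1:=\ep/(L(p_1)+|L(m)|)$.

\subsection{The case of 3 states}

Here $\Omega=\{A,B,C\}$ with $r(A)>0>r(B)=r_*>r(C)$, and $H=\calO\cap\Delta(\Omega)$. Take an optimal strategy that is silent on $I$, and otherwise uses at most one posterior in $I$ and one in $J$. Attach vectors $v_j$, $j\ge2$, to its histories as in the previous section. We assume that $p_n\notin H$ with positive probability for some $n\ge2$, and show that $n\le2+K/(1-\lambda)$. By Theorem~\ref{th1}, this proves (b).

Let $\hat e\in[A,C]$ satisfy $\ip{\hat e}r=r(B)$, and define $\Gamma(v):=\ip{\hat e}v-v(B)$. This linear form vanishes at $r$ and at constant vectors, and $\Gamma(v^*)>0$. By Lemma~\ref{lem:succ} and tightness, the vector $v_j-\delta Mv_{j+1}-1_I(q_j)(1+\beta r)$ is nonnegative and vanishes on $\supp q_j$. Hence
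\begin{align}
\Gamma(v_j)&\ge\rho\,\Gamma(v_{j+1})\quad\text{if }B\in\supp q_j,\label{G1}\\
\Gamma(v_j)&\le\rho\,\Gamma(v_{j+1})\quad\text{if }A,C\in\supp q_j.\label{G2}
\end{align}

\underline{Step 1}. Inequality (\ref{G2}) applies whenever $q_j\notin H$.

If $p_j\in I$, then $q_j=p_j$ has full support. Let $p_j\in J$. If we had $\ip{q_j}r>0$, tightness would force $\beta=0$. Then $v_j\ge1+\delta Mv_j^I$, and the posterior in $J$ could not be tight with $v_j$. So $\ip{q_j}r\le0<L(q_j)$, and $\supp q_j$ contains both $A$ and $C$.

\medskip
\underline{Step 2}. If $p_j\in H$, then $\Gamma(v_j)\le\Gamma(v^*)$, with equality if $L(p_j)<0$.

The linear form $v_j-v^*$ is nonnegative on $H$ and vanishes at $p_j$, which has full support. It therefore equals $-tL$ for some $t\ge0$, with $t=0$ if $L(p_j)<0$. It remains to note that $\Gamma(L)=\hat e(C)|r(C)|>0$.

\medskip
\underline{Step 3}. Conclusion.

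Take a history with $p_n\notin H$, and continue it by choosing posteriors outside $H$ as long as possible. By Theorem~\ref{th3}, it reaches some $p_{n'}\in H$ with $n'>n$, and $q_2,\dots,q_{n'-1}\notin H$. By Steps 1 and 2, $\Gamma(v_2)\le\rho^{n'-2}\Gamma(v^*)\le\rho^{n-1}\Gamma(v^*)$.

We now condition on the first message of this history. For $2\le j\le n$, let $E_j$ be the event that $\Gamma(v_i)\le\rho^{n+1-i}\Gamma(v^*)$ for all $i=2,\dots,j$. The event $E_2$ is sure, and $L(p_j)\ge0$ on $E_j$ by Step 2. Set $z_j:=\E[q_j1_{E_j}]=\E[p_j1_{E_j}]$ and, for $j<n$, $z_j':=\E[q_j1_{E_{j+1}}]$. Then $L(z_j)\ge0$, $z_j'\le z_j$ and $z_{j+1}=\phi(z_j')$. By (\ref{G1}), $z_j'(B)=z_j(B)$, and this quantity is positive by induction.

Let $F(z):=L(z)/(z(A)+z(B))$ be the mean payoff conditional on $\{A,B\}$. Then $F(z_j')\le F(z_j)$. With $\nu:=z_j'(A)+z'_j(B)$, we have
\[0\le L(z_{j+1})\le\nu\big(\lambda F(z_j)-(1-\lambda)|L(m)|\big),\qquad z_{j+1}(A)+z_{j+1}(B)\ge\lambda\nu .\]
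Thus $0\le F(z_{j+1})\le F(z_j)-(1-\lambda)|L(m)|$. Since $F(z_2)\le\bar r$, we obtain $(n-2)(1-\lambda)\le K$, as desired.

\section{Other chains: a counterexample}\label{sec:counter}

The renewal assumption cannot simply be dropped. To see this, we repeat a variant of the example of RSV every two rounds.

There are five states, with $r(A)=r(A')=1$, $r(C)=r(C')=-1$ and $r(B')=-2\ep$. From $A$ the chain moves to $A'$ or $B'$, and from $C$ to $C'$ or $B'$, with equal probabilities. From each primed state it moves according to $p_1:=2\ep A+(1-2\ep)C$. The chain is irreducible, and the belief returns to $p_1$ in every odd round.

In an odd round, the greedy strategy reveals $C$ with probability $1-4\ep$, and no investment is then possible in the next round. It thus earns at most $8\ep$ over the two rounds. By staying silent in the odd round, and then recommending investment in states $A'$ and $B'$, the advisor earns at least $\delta/2$. If $\ep<\delta/16$, no optimal strategy is eventually greedy.

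\end{document}
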